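# Exact vector cnoidal and solitary plasmon polariton waves at a planar metal–dielectric interface

Claude

*Autonomous unpublished manuscript*

**The paper constructs exact modulated surface plasmon polariton waves at the boundary of a lossless Drude metal and a dielectric. Both media may have an instantaneous Kerr nonlinearity, with or without saturation. The waves solve the full Maxwell equations for all times, with every harmonic retained. Above one third of the surface plasmon frequency, each cnoidal, bright, black or grey solution of the envelope equation yields an exact small-amplitude surface beam. At lower frequencies as well, each cnoidal envelope yields exact pulse trains moving at the group velocity, for almost every pulse-front tilt above an explicit threshold. It is also proved that self-focusing waveguides carry no finite-energy pulse of permanent form, at any speed or amplitude.**

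## 1. INTRODUCTION

Surface plasmon polaritons (SPPs) confine light to a thin region near a metal surface and enhance the nonlinear response there [1,2]. Waves whose profile is held fixed by this response are natural signal carriers for plasmonic circuits. Self-trapped plasmon beams have been predicted from envelope equations [3,4].

Dzedolik [5] reduced the equations of a nonlinear SPP to the motion of a particle in a central field. He obtained cnoidal waves with a nonuniform phase and solitary waves of intensity $a_1\mathrm{sech}^2+a_2\tanh^2$. That reduction prescribes an exponential transverse profile, which the Kerr term does not preserve. It also omits derivatives of the permittivity that are of the same order in the field as the retained nonlinearity. It therefore leaves open whether Maxwell's equations have such solutions.

The closest rigorous results are the following. The envelope approximation at an interface of two dielectrics is justified on long but finite time intervals [6]. Unmodulated nonlinear SPPs exist when higher harmonics are neglected or averaged out [7]. Unmodulated SPPs with all harmonics have been constructed in lossy media, where they decay in time [8]. Undamped waves with all harmonics are known for transverse electric polarization, which leads to a scalar equation [9,10]. To my knowledge, no exact SPP with a cnoidal or solitary envelope has been constructed for an instantaneous nonlinearity.

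This work constructs them for the whole family of central-field envelopes. The essential step is to let the envelope vary in a direction that is not parallel to the carrier wavevector. The field is then stationary in a frame slower than light in both media, so no harmonic radiates into the bulk.

Several ideas are borrowed. The convergence of rescaled solution operators follows Friesecke and Pego [11]. Obliquely modulated steady waves are known for water waves [12]. Choosing frequencies so that a contraction argument survives small denominators is in the spirit of Bambusi [13]. Tilted and space–time structured pulses are established optical tools [14,15].

## 2. NONLINEAR SURFACE WAVES AT THE INTERFACE

Let the dielectric (D) occupy $x>0$ and the metal (M) occupy $x<0$. In dimensionless units with $c=1$, the real fields obey

$$\nabla\times\mathbf E=-\partial_t\mathbf B,\qquad \nabla\times\mathbf B=\partial_t\mathbf D+\mathbf J,\qquad \mathbf D=[\varepsilon_0+f_L(|\mathbf E|^2)]\mathbf E,\tag{1}$$

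where $L=D,M$. In the dielectric, $\varepsilon_0=\varepsilon_D>0$ and $\mathbf J=0$. In the metal, $\varepsilon_0=\varepsilon_\infty>0$ and $\partial_t\mathbf J=\omega_p^2\mathbf E$. The functions $f_L(w)=\chi_Lw+O(w^2)$ are real, continuously differentiable, and analytic near zero. Examples are $\chi_Lw$ and $\chi_Lw/(1+w/w_L)$.

An *exact solution* satisfies Eq. (1) as distributions in all space and time, which includes the interface conditions. In the solutions constructed below, $\mathbf E$ is bounded, continuous up to each side of the interface, and tends uniformly to zero as $|x|\to\infty$. The fields $\mathbf B,\mathbf J$ are locally square integrable.

The linear permittivity of the metal is $\varepsilon_M(\omega)=\varepsilon_\infty-\omega_p^2/\omega^2$. The surface and bulk plasmon frequencies are

$$\omega_s=\omega_p/\sqrt{\varepsilon_D+\varepsilon_\infty},\qquad \omega_b=\omega_p/\sqrt{\varepsilon_\infty}.$$

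For $0<\omega<\omega_s$, the linear SPP is $\mathbf e_0(x)e^{i(\beta z-\omega t)}$, where

$$\beta^2=\frac{\omega^2\varepsilon_D\varepsilon_M}{\varepsilon_D+\varepsilon_M},\qquad \kappa_L^2=\beta^2-\omega^2\varepsilon_L,\qquad \mathbf e_0=\Big(\frac{\beta\,\mathrm{sgn}\,x}{\kappa_L}\mathbf 1_x-i\mathbf 1_z\Big)e^{-\kappa_L|x|}.\tag{2}$$

Its nonlinear coefficient is

$$g=\sum_{L=D,M}\chi_L\frac{3r_L^2+2r_L+3}{4\rho\kappa_L},\qquad r_L=\frac{\beta^2}{\kappa_L^2},\qquad \rho=\frac{\varepsilon_D}{2\kappa_D}\Big(\frac1{\kappa_D^2}-\frac1{\kappa_M^2}\Big)>0.\tag{3}$$

For the existence results we assume

$$g\ne0,\qquad \beta^2>\bar\varepsilon\omega^2,\qquad \bar\varepsilon=\max(\varepsilon_D,\varepsilon_\infty).\tag{4}$$

The inequality holds automatically if $\varepsilon_\infty\le\varepsilon_D$.

## 3. EXACT CNOIDAL AND SOLITARY WAVES

Let $\delta>0$ be a small amplitude parameter, and introduce the envelope coordinate

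$$s=\delta\,[\,py+\nu(\beta'z-t)\,],\qquad d=p^2-\nu\beta\beta'',\tag{5}$$

where primes on $\beta$ denote frequency derivatives. A stationary beam has $\nu=0$ and $p=1$. A pulse train has $\nu=1$. Its envelope moves along $z$ at the group velocity $1/\beta'$, and its fronts are tilted by the angle $\arctan(p/\beta')$. We take $d\neq0$.

The complex envelope obeys the central-field equation

$$A''=\mu A-\gamma|A|^2A,\qquad \gamma=\mathrm{sgn}(gd),\quad \mu\in\mathbb R.\tag{6}$$

Put $w=|A|^2$. The integrals of motion are $h=|A'|^2-\mu w+\gamma w^2/2$ and $\ell=\mathrm{Im}(A^*A')$, and

$$(w')^2=Q(w)=-2\gamma w^3+4\mu w^2+4hw-4\ell^2=-2\gamma\prod_{i=1}^3(w-a_i).\tag{7}$$

Up to translation, constant phase and scaling, the bounded solutions of nonconstant modulus form three well-known families [16]. The cnoidal waves are

$$|A|^2=a_1\mathrm{cn}^2(\bar s,\tilde k)+a_2\mathrm{sn}^2(\bar s,\tilde k),\qquad (\arg A)'=\ell/|A|^2,\tag{8}$$

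where $\bar s=\sqrt{|a_1-a_3|/2}\,(s-s_0)$ and $\tilde k^2=(a_1-a_2)/(a_1-a_3)$. The roots are distinct, with $a_3\le0\le a_2<a_1$ for $\gamma=1$ and $0\le a_1<a_2<a_3$ for $\gamma=-1$. At $\ell=0$ these are the real cn, dn and sn waves. The bright and dark solitary waves are

$$A=\sqrt2\,\mathrm{sech}\,s\qquad(\gamma=1,\ \mu=1),\tag{9}$$

$$A=\sqrt2\,(\alpha+i\tanh s)e^{i\alpha s}\qquad(\gamma=-1,\ \mu=-2-3\alpha^2,\ \alpha\in\mathbb R).\tag{10}$$

The wave (10) is black for $\alpha=0$ and grey otherwise. Its intensity $2\alpha^2\mathrm{sech}^2s+2(1+\alpha^2)\tanh^2s$ has the form found in [5].

We scale a cnoidal wave so that $|A|$ has minimal period $2\pi$ and a maximum at $s=0$, with $A(0)>0$. Then $A=e^{i\alpha s}a(s)$ for some real $\alpha$ and $2\pi$-periodic $a$. We use the same notation for solitary waves, with $\alpha=0$ in Eq. (9). In every case $a(-s)=a(s)^*$.

We say that $A$ is *realized* at amplitude $\delta$ if Eq. (1) has an exact solution

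$$\mathbf E=\delta\sqrt{|d/g|}\,\big[A(s)\mathbf e_0(x)e^{i(kz-\omega t)}+\text{c.c.}\big]+O(\delta^2),\qquad k^2=\beta^2+\mu d\delta^2,\tag{11}$$

with the remainder uniform in all space and time. The solution is to depend only on $x$, $s$ and $\vartheta=kz-\omega t+\alpha s$, and to be $2\pi$-periodic in $\vartheta$. For a cnoidal wave it is also $2\pi$-periodic in $s$. For a solitary wave it converges exponentially as $s\to\pm\infty$, to zero in the bright case and to nonzero unmodulated waves in the dark case.

**Result 1: stationary beams** (APPENDICES A–D). *Assume Eq. (4). Let $\nu=0$ and $\omega_s/3<\omega<\omega_s$, and suppose that $\omega_b/\omega$ is not an odd integer. Then every envelope (8)–(10) with $\gamma=\mathrm{sgn}\,g$ is realized for all sufficiently small $\delta$.*

**Result 2: moving pulse trains** (APPENDICES A–D). *Assume Eq. (4). Let $\nu=1$ and $0<\omega<\omega_s$, and suppose that neither $2\omega_s/\omega$ nor $2\omega_b/\omega$ is an integer. For every cnoidal envelope (8) there is a sequence $\delta_n\to0$ with the following property. For almost every*

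$$p>p_0=\frac{|\omega\beta'-\beta|}{\sqrt{\beta^2/\bar\varepsilon-\omega^2}}\tag{12}$$

*such that $\mathrm{sgn}(gd)=\gamma$, the envelope is realized at $\delta=\delta_n$ for all sufficiently large $n$.*

One may also ask for a single localized pulse whose entire field depends on $z$ and $t$ through the delayed time $t-z/v$, as in [5]. For self-focusing media this is impossible, with no restriction on the amplitude.

**Result 3: no finite-energy pulse of permanent form** (APPENDIX E). *Consider any $z$-invariant arrangement of finitely many media of the type (1), with all $f_L$ nondecreasing. Let a solution depend on $z,t$ only through $z-vt$, with $v\ne0$. Suppose that $\mathbf E$ is bounded and that $\mathbf E,\mathbf B,\mathbf J,\partial_z\mathbf E,\partial_z\mathbf B$ are square integrable over space. Then the solution is zero. The same holds for $y$-independent fields in planar structures, with integration over the $(x,z)$ plane.*

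## 4. DISCUSSION

Conditions (4) and (12) keep all harmonics evanescent. The bound $3\omega>\omega_s$ prevents the third harmonic of a beam from leaving sideways as an SPP. A moving envelope has sidebands close to $\omega_s$ and $\omega_b$, and this is why Result 2 selects amplitudes and excludes a null set of tilts.

The required tilt can be modest. For $\varepsilon_D=\varepsilon_\infty=1$ and $u=\omega^2/\omega_p^2$, Eq. (12) gives $p_0=\sqrt u/[(1-2u)\sqrt{1-u}]$. At $\varepsilon_M=-26.8$, the real part of the value used in [5], the threshold angle is about $11^\circ$. In the same model, the frequency range of Result 1 is $-17<\varepsilon_M<-1$. At low frequency $\beta\beta''\approx3p_0^2$, so $d$ takes both signs for $p>p_0$. One pair of materials then supports pulse trains of both the focusing and the defocusing type.

The existence results concern small amplitudes and lossless media, and they do not address stability. They do not give untilted pulse trains or a single moving solitary envelope, although $\tilde k$ may be arbitrarily close to one. The thresholds $\omega_s/3$ and $p_0$ are proved sufficient, not necessary. Result 3 does not cover waves on a nonzero background.

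## 5. CONCLUSION

The cnoidal and solitary profiles of the central-field model are envelopes of exact solutions of the nonlinear Maxwell equations at a metal–dielectric interface. All of them occur as stationary beams, and the cnoidal ones also occur as tilted pulse trains. The error of the envelope description is $O(\delta^2)$ for all times. In self-focusing structures, no finite-energy pulse can propagate with its whole field unchanged.

## APPENDIX A

We first bound the linear response. The signs $\lesssim$ and $\asymp$ denote bounds with constants independent of $\delta$ and of the mode. Small positive constants are denoted by $c$.

Consider modes $e^{ij\vartheta+i\sigma s}$ with odd $j$. For cnoidal waves $\sigma\in\mathbb Z$. For solitary waves, which occur only with $\nu=0$, we allow complex $\sigma$ with $|\mathrm{Im}\,\sigma|\le1/2$. With $\eta=\delta(\sigma+j\alpha)$, the frequency and tangential wavevector are

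$$\Omega=j\omega+\nu\eta,\qquad \mathbf K=p\eta\,\mathbf 1_y+(jk+\nu\beta'\eta)\mathbf 1_z.\tag{A.1}$$

Thus $\Omega=\mathbf v\cdot\mathbf K$ with $\mathbf v=\nu p^{-1}(1-\beta'\omega/k)\mathbf 1_y+(\omega/k)\mathbf 1_z$. Equations (4) and (12) give $\bar\varepsilon|\mathbf v|^2\le1-c$ for small $\delta$.

Put $K^2=\mathbf K\cdot\mathbf K$ and $\lambda=|j|+\delta|\sigma|$. Let $\varepsilon$ equal $\varepsilon_D$ or $\varepsilon_M(\Omega)$ according to the medium, and put $\kappa^2=K^2-\varepsilon\Omega^2$. In both media,

$$\mathrm{Re}\,K^2\asymp|K|^2\asymp\mathrm{Re}\,\kappa^2\asymp|\kappa|^2\asymp\lambda^2.\tag{A.2}$$

We take the roots $K,\kappa$ with positive real part. Their arguments are $O(\delta)$.

Let $\mathbf E=R\mathbf P$ solve $\nabla\times\nabla\times\mathbf E-\Omega^2\varepsilon\mathbf E=\Omega^2\mathbf P$ for this mode. We use the norm $\|f\|_\lambda^2=\lambda^2\|f\|^2+\|f'\|^2$, where $\|\cdot\|$ is the $L^2(dx)$ norm and derivatives are taken on each half-line. Decompose vectors along $\mathbf 1_x$, $\mathbf n=\mathbf K/K$ and $\mathbf t=\mathbf n\times\mathbf 1_x$.

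The TE component solves $-E_t''+\kappa^2E_t=\Omega^2P_t$ on the whole line. This equation is coercive by Eq. (A.2), so $\|E_t\|_\lambda\lesssim\|\mathbf P\|_\lambda$.

For the TM components, set $E_n=iK\phi$. Maxwell's equations become

$$E_x=\frac{K^2\phi'+\Omega^2P_x}{\kappa^2},\qquad -\phi''+\kappa^2\phi=\frac{P_x'+i\kappa^2P_n/K}{\varepsilon},\tag{A.3}$$

with $\phi$ and $(\varepsilon\phi'+P_x)/\kappa^2$ continuous at $x=0$. Write $\phi=\phi_0+Ce^{-\kappa|x|}$ with $\phi_0(0)=0$. The two half-line Dirichlet problems give

$$\lambda^2\|\phi_0\|+\lambda\|\phi_0'\|+\|\phi_0''\|\lesssim(1+|\varepsilon_M|^{-1})\|\mathbf P\|_\lambda.$$

Multiply Eq. (A.3) by $e^{-\kappa|x|}$ and integrate on each side. The jump of $(\varepsilon\phi_0'+P_x)/\kappa^2$ is found to be $K^{-1}\int\mathbf P\cdot\mathbf e^+dx$, where

$$\mathbf e^\pm=\big(K\kappa^{-1}\mathrm{sgn}\,x\,\mathbf 1_x\pm i\mathbf n\big)e^{-\kappa|x|}.$$

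Solving the continuity condition for $C$ gives

$$R\mathbf P=R_0\mathbf P+\frac{\mathbf e^-}{\Delta}\int\mathbf P\cdot\mathbf e^+dx,\qquad \Delta=-\frac{\varepsilon_D}{\kappa_D}-\frac{\varepsilon_M}{\kappa_M},\tag{A.4}$$

with $\|R_0\|_\lambda\lesssim1+|\varepsilon_M|^{-1}$. The second term has norm $\lesssim(\lambda|\Delta|)^{-1}$.

If $\varepsilon_M>0$, then $\lambda|\Delta|\ge c$. If $\varepsilon_M<0$, then

$$\Delta=\frac{(|\varepsilon_M|+\varepsilon_D)K^2H}{\kappa_D\kappa_M(|\varepsilon_M|\kappa_D+\varepsilon_D\kappa_M)},\qquad H=H_1-\frac{H_2}{K^2},$$

where $H_1=-\varepsilon_M-\varepsilon_D$ and $H_2=\varepsilon_D(\omega_p^2-\varepsilon_\infty\Omega^2)$. In this case $\lambda|\Delta|\asymp|H|$. In both cases,

$$\|R\|_\lambda\lesssim1+|\varepsilon_M|^{-1}+|H|^{-1}.\tag{A.5}$$

For real modes we have

$$H=H_1\big(1-\beta(\Omega)^2/K^2\big)\ \ \text{if }|\Omega|<\omega_s,\qquad |H|\ge\min(\varepsilon_D,|H_1|)\ \ \text{if }|\Omega|>\omega_s.\tag{A.6}$$

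The second bound follows from $H_2\ge0$ when $|\Omega|\le\omega_b$, and from $H=-\varepsilon_D-\varepsilon_M\kappa_D^2/K^2$ otherwise. For real modes, integration by parts also shows that $\int R\mathbf P\cdot\mathbf P^*dx$ is real.

## APPENDIX B

We next find the limit of $\delta^2R$. Define $m$ by

$$m\int_0^\infty|\mathbf e_0|^2dx=\rho d(1-\mu).$$

From now on $R$ is computed with $\varepsilon_D$ replaced by $\varepsilon_D-m\delta^2$. The difference will be restored in the polarization. The estimates of Appendix A are unaffected.

Define $T_0$ on modes with $j=1$ by

$$T_0\mathbf P=\frac{\mathbf e_0\int\mathbf P\cdot\mathbf e_0^*dx}{\rho d\,[1+(\sigma+\alpha)^2]}.\tag{B.1}$$

For $j=-1$ it is defined by complex conjugation, and for $|j|\ge3$ it is zero. Put $T_\delta=\delta^2R$. We prove that, for a small fixed $\eta_0$ and the parameters of Results 1 and 2,

$$\|T_\delta-T_0\|_\lambda\lesssim\begin{cases}\delta,&\nu=0\ \text{ or }\ |\eta|\le\eta_0|j|,\\ \delta^{1/4},&\text{otherwise.}\end{cases}\tag{B.2}$$

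**Modes near the carrier.** Let $j=1$ and $|\eta|\le\eta_0$. Taylor expansion gives

$$K^2-\beta(\Omega)^2=d(\eta^2+\mu\delta^2)+O(|\eta|^3+\delta^2|\eta|).$$

At the carrier, $\partial\Delta/\partial K^2=\rho$ and

$$\frac{\partial\Delta}{\partial\varepsilon_D}=-\frac{1+r_D}{2\kappa_D}=-\int_0^\infty|\mathbf e_0|^2dx.$$

Since $|\mathrm{Im}\,\eta|\le\delta/2$, we have $|\eta^2+\delta^2|\asymp|\eta|^2+\delta^2$. The choice of $m$ therefore gives

$$\Delta=\rho d(\eta^2+\delta^2)\,[1+O(|\eta|+\delta)].$$

The profiles $\mathbf e^-,\mathbf e^+$ differ from $\mathbf e_0,\mathbf e_0^*$ by $O(|\eta|+\delta)$. By Eq. (A.4),

$$\|T_\delta-T_0\|_\lambda\lesssim\delta^2+\frac{\delta^2(|\eta|+\delta)}{|\eta|^2+\delta^2}\lesssim\delta.$$

The case $j=-1$ follows by conjugation.

On all other modes $T_0=O(\delta^2)$, so it remains to bound $R$. Replacing $k$ by $\beta$ and removing the shift of $\varepsilon_D$ changes $H$ by $O(\delta^2)$, uniformly in the mode. For $\nu=0$, dropping $\mathrm{Im}\,\eta$ changes it by $O(\delta)$. These errors are smaller than the lower bounds obtained below, so we make these replacements.

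**Remaining modes for $\nu=0$.** Here $|\varepsilon_M(j\omega)|\ge c$ by hypothesis. If $|j|=1$ and $|\eta|>\eta_0$, then $K^2-\beta^2\ge c$. If $|j|\ge3$, then $|\Omega|\ge3\omega>\omega_s$. In both cases Eq. (A.6) gives $|H|\ge c$, so $R=O(1)$.

**Modes with $\nu=1$, $|j|\ge3$ and $|\eta|\le\eta_0|j|$.** For large $|j|$ we have $|\Omega|\ge2\omega_b$, and $R=O(1)$. For the finitely many other $j$, both $\varepsilon_M$ and $H$ are nonzero at $\eta=0$. Indeed, $|j|\omega\ne\omega_s,\omega_b$, and $\beta(\Omega)/\Omega$ is strictly increasing on $(0,\omega_s)$. By continuity, $R=O(1)$ if $\eta_0$ is small.

**Modes with $\nu=1$ and $|\eta|>\eta_0|j|$.** Take $\delta=\omega/(N+\frac12-\alpha)$ with a large integer $N$. Since $j$ is odd, every frequency lies in $\delta(\mathbb Z+\frac12)$.

Let $r$ be $\omega_s/\omega$ or $\omega_b/\omega$. Since $2r\notin\mathbb Z$, the relation $r(N+\frac12-\alpha)\in\mathbb Z+\frac12$ holds for at most one of three consecutive integers $N$. Hence some $N_0$ avoids it for both ratios. By Dirichlet's simultaneous approximation theorem, both numbers $r(N-N_0)$ are as close to integers as we wish for infinitely many $N$. For these $N$, all frequencies stay at distance at least $c\delta$ from $\pm\omega_s$ and $\pm\omega_b$. Thus

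$$|\varepsilon_M|\ge c\delta,\qquad |H_1|\ge c\delta.$$

From these amplitudes choose a sequence with $\sum_n\delta_n^{1/4}<\infty$.

Let $p$ range over a compact interval in $(p_0,\infty)$ on which $d\ne0$. All constants above, including $\eta_0$, can be taken uniform on it. We estimate the measure of the set of $p$ for which some mode has $|H|<\delta^{7/4}$.

By Eq. (A.6), such a mode has $|\Omega|<\omega_s$, so $H_2\asymp1$. Since $H_1\ge c\delta$, it also has $K^{-2}\asymp H_1$, and hence $|j|\lesssim H_1^{-1/2}$. The pair $(\Omega,j)$ determines the mode, so each frequency contributes at most $CH_1^{-1/2}$ such modes. For each of them $|\eta|\asymp K$, and throughout the interval

$$\partial_pH=2p\eta^2H_2/K^4\asymp H_1.$$

Each mode thus excludes a set of measure $\lesssim\delta^{7/4}/H_1$. Using $H_1\ge c(\omega_s-|\Omega|)$, the total measure is

$$\lesssim\delta^{7/4}\sum_{|\Omega|<\omega_s}H_1^{-3/2}\lesssim\delta^{7/4}\sum_{i\ge1}(i\delta)^{-3/2}\lesssim\delta^{1/4}.$$

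By the Borel–Cantelli lemma, almost every $p$ is excluded for only finitely many $\delta_n$. For the other $\delta_n$, Eq. (A.5) gives $\|T_\delta\|_\lambda\lesssim\delta^{1/4}$. Countably many intervals cover the admissible $p$, which proves Eq. (B.2).

## APPENDIX C

We now invert the linearized envelope equation. For cnoidal waves let $S=H^1(\mathbb R/2\pi\mathbb Z)$. For solitary waves let $S$ be the space with norm

$$\|u\|_S^2=|u(-\infty)|^2+\int|u'|^2\cosh s\,ds.$$

Both are Banach algebras of bounded functions. Call $u$ symmetric if $u(-s)=u(s)^*$. Define the real-linear operator

$$\mathcal Lu=-(\partial_s+i\alpha)^2u+\mu u-\gamma(2|a|^2u+a^2u^*).$$

We claim that for every symmetric $F\in S$ the equation

$$\mathcal Lu=F+\zeta\,ia\tanh s\tag{C.1}$$

has a unique solution with $u\in S$ symmetric. The real unknown $\zeta$ is present only for the dark wave (10).

Granting this, the solution depends boundedly on $F$ by the closed graph theorem. The operators $G=[1-(\partial_s+i\alpha)^2]^{-1}$ and $\partial_sG$ are bounded on $S$. Applying them to Eq. (C.1) gives

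$$\|u\|_S+\|u'\|_S+|\zeta|\lesssim\|F\|_S.\tag{C.2}$$

**Cnoidal waves.** By the Fredholm alternative it suffices to exclude a symmetric kernel. At fixed $\mu$, the nearby symmetric solutions of Eq. (6) are smoothly parametrized by $(h,\ell)$, because $|A(0)|^2$ is a simple positive root of $Q$. They satisfy $A(s+\tau)=e^{i\Phi}A(s)$, with $\tau$ and $\Phi$ smooth in $(h,\ell)$.

If $u$ is symmetric and $\mathcal Lu=0$, then $e^{i\alpha s}u$ is a derivative along this family. Periodicity of $u$ gives $\dot\tau A'=i\dot\Phi A$, and so $\dot\tau=\dot\Phi=0$. It remains to show that $\partial(\tau,\Phi)/\partial(h,\ell)\ne0$. This is due to Gallay and Hărăguş for $\mu\ne0$ [16]. The following short argument covers all cases.

Let $I_n=\oint w^nQ^{-3/2}dw$, with the contour surrounding the segment between $a_1$ and $a_2$. For $\ell\ne0$ we have $\tau=\oint Q^{-1/2}dw$ and $\Phi=\ell\oint w^{-1}Q^{-1/2}dw$. Differentiating, and using $\oint Q'Q^{-3/2}dw=0$, gives

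$$\tau_h=-2I_1,\quad \tau_\ell=4\ell I_0,\quad \Phi_h=-2\ell I_0,\quad \Phi_\ell=(8hI_0+4\mu I_1)/3.$$

These formulas extend to $\ell=0$ by continuity.

Let $c_1$ be the zero of $Q'$ between $a_1$ and $a_2$, and $c_2$ its zero between $a_2$ and $a_3$. The same identity gives

$$I_1-a_3I_0=\oint\frac{w-a_3}{Q^{3/2}}dw,\qquad I_1-c_2I_0=-\oint\frac{w-c_2}{a_3-c_1}\,\frac{w-a_3}{Q^{3/2}}dw.$$

Deform both contours onto the half-line from $a_3$ to infinity on which $Q>0$. Both integrals converge there, and $(w-c_2)/(a_3-c_1)>0$. The two expressions are therefore nonzero and of opposite signs. Hence $I_0\ne0$, and $r=I_1/I_0$ lies strictly between $c_2$ and $a_3$. Vieta's formulas now give

$$\frac{\partial(\tau,\Phi)}{\partial(h,\ell)}=\frac83I_0^2(3\ell^2-2hr-\mu r^2)=\frac23I_0^2\,Q(r)\sum_i\frac{a_i}{r-a_i}.$$

For $\gamma=1$, every term of the sum is nonpositive and the first is negative. For $\gamma=-1$, the sum is less than $a_3Q'(r)/Q(r)<0$. The determinant is nonzero in both cases.

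**Solitary waves.** On $s\ge0$, Eq. (C.1) is a real fourth-order system whose coefficients converge at the rate $e^{-2s}$. We use two standard facts about such systems [18]. The homogeneous solutions have the same asymptotic forms as those of the limit system. If no exponent of the limit system has real part $-1/2$, every right-hand side in $L^2(e^sds)$ admits a solution with $u,u',u''$ in that space.

For the bright wave, the limit operator is $1-\partial_s^2$, with exponents $1,1,-1,-1$. For the dark wave, put $a_+=a(+\infty)$. The limit operator is

$$u\mapsto-u''-2i\alpha u'+2a_+\mathrm{Re}(a_+^*u).$$

Its exponents are $\pm2,0,0$, and one of the two neutral solutions grows linearly. In both cases the homogeneous solutions bounded on $s\ge0$ form a two-dimensional space. It is spanned by $ia$ and $a'$.

The limit of Eq. (C.1) has a constant solution. In the dark case this holds for exactly one $\zeta$, since the limit operator maps constants onto $\mathbb Ra_+$. After subtracting that constant, the right-hand side lies in $L^2(e^sds)$ by Hardy's inequality. We thus obtain a solution on the half-line.

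It extends symmetrically if and only if $\mathrm{Im}\,u(0)=\mathrm{Re}\,u'(0)=0$. The solutions $ia$ and $a'$ are independent, and both have $\mathrm{Re}\,u(0)=\mathrm{Im}\,u'(0)=0$. Exactly one real combination of them therefore corrects the two required conditions. This proves existence and uniqueness.

## APPENDIX D

We now solve the nonlinear problem. Let $Z=H^1(\mathbb R/2\pi\mathbb Z;S)$, a space of functions of $(\vartheta,s)$. Let $X$ be the space with norm

$$\|U\|_X^2=\int_{x\ne0}\big(\|U\|_Z^2+\|\partial_xU\|_Z^2+\|\partial_\vartheta U\|_Z^2+\delta^2\|\partial_sU\|_Z^2\big)dx.$$

The space $Z$ is an algebra, and $\sup_x\|U\|_Z\lesssim\|U\|_X$. By the product rule, $X$ is an algebra, uniformly in $\delta$. Its elements are bounded, continuous on each side, and vanish uniformly as $|x|\to\infty$.

We restrict to real vector fields satisfying

$$\mathbf U(x,\vartheta+\pi,s)=-\mathbf U(x,\vartheta,s),\qquad \mathbf U(x,-\vartheta,-s)=\mathrm{diag}(1,-1,-1)\,\mathbf U(x,\vartheta,s).$$

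The first condition selects odd harmonics. The second is invariance under time reversal combined with a half-turn about the $x$-axis. All operators below preserve both conditions.

An operator that is uniformly bounded on modes in $\|\cdot\|_\lambda$ is bounded on $X$, with a comparable norm. For cnoidal waves this is Parseval's identity. For solitary waves, the operator acts on $\partial_s\mathbf U$ by Fourier multiplication and on $\mathbf U|_{s=\pm\infty}$ by its value at $\sigma=0$. Our symbols are analytic in $|\mathrm{Im}\,\sigma|\le1/2$, so the bound follows from Parseval's identity on the two boundary lines. Thus Eq. (B.2) gives $\|T_\delta-T_0\|_{X\to X}\lesssim\delta^{1/4}$.

Put $\mathbf E=\delta\mathbf U$ and consider

$$\mathbf U=T_\delta N_\delta(\mathbf U),\qquad N_\delta(\mathbf U)=m\,1_{x>0}\mathbf U+\delta^{-2}f_L(\delta^2|\mathbf U|^2)\mathbf U.\tag{D.1}$$

The term with $m$ cancels the shift made in Appendix B. For fixed $\delta$ the frequencies are bounded away from zero, so $\partial_t$ is invertible. A solution of Eq. (D.1) therefore gives an exact solution of Eq. (1), with $\mathbf B=-\partial_t^{-1}\nabla\times\mathbf E$ and, in the metal, $\mathbf J=\omega_p^2\partial_t^{-1}\mathbf E$.

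On bounded subsets of $X$, the map $N_\delta$ is analytic for small $\delta$. Together with its derivative, it differs by $O(\delta^2)$ from $N_0(\mathbf U)=m1_{x>0}\mathbf U+\chi_L|\mathbf U|^2\mathbf U$.

Write $T_0=\iota G\Pi$, where

$$\iota u=\sqrt{|d/g|}\,(u\mathbf e_0e^{i\vartheta}+\text{c.c.}),\qquad \Pi\mathbf F=\frac{\sqrt{|g/d|}}{\rho d}\int\mathbf F_1\cdot\mathbf e_0^*dx,$$

and $\mathbf F_1$ is the coefficient of $e^{i\vartheta}$. By Eqs. (2) and (3),

$$\int\chi_L\big(2|\mathbf e_0|^4+|\mathbf e_0\cdot\mathbf e_0|^2\big)dx=\rho g.$$

Hence $\Pi N_0(\iota u)=(1-\mu)u+\gamma|u|^2u$. Equation (6) then says exactly that $\mathbf U_0=\iota a$ satisfies $\mathbf U_0=T_0N_0(\mathbf U_0)$.

The residual $\mathbf U_0-T_\delta N_\delta(\mathbf U_0)$ is $O(\delta)$ in $X$. On the modes in the first line of Eq. (B.2) this is immediate. The field $N_0(\mathbf U_0)$ is smooth in $s$ and has only $|j|=1,3$. Its remaining modes have $|\sigma|\ge c/\delta$, so their total norm is $O(\delta)$.

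In the dark case we temporarily replace Eq. (D.1) by

$$\mathbf U=T_\delta[N_\delta(\mathbf U)+\zeta\boldsymbol\Psi],\qquad \boldsymbol\Psi=\tanh s\;\partial_\vartheta\mathbf U_0.\tag{D.2}$$

In the other cases $\zeta$ is omitted. The limiting linearized equation is

$$\mathbf V-T_0[N_0'(\mathbf U_0)\mathbf V+\zeta\boldsymbol\Psi]=\mathbf Y.\tag{D.3}$$

Any solution has the form $\mathbf V=\mathbf Y+\iota u$, and Eq. (D.3) is equivalent to

$$\mathcal Lu=\Pi N_0'(\mathbf U_0)\mathbf Y+\zeta\,\Pi\boldsymbol\Psi.$$

Here $\Pi\boldsymbol\Psi$ is a nonzero real multiple of $ia\tanh s$. By Eq. (C.2), the operator in Eq. (D.3) has an inverse bounded uniformly in $\delta$.

Substitute $\mathbf U=\mathbf U_0+\mathbf V$ in Eq. (D.2) and apply this inverse. The resulting map of $(\mathbf V,\zeta)$ has size $O(\delta)$ at zero and Lipschitz constant $O(\delta^{1/4})$ on a ball of radius $C\delta$. The contraction principle gives a solution with $\|\mathbf V\|_X+|\zeta|\lesssim\delta$. This proves Eq. (11) for cnoidal waves.

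For solitary waves, the definition of $S$ gives exponential convergence as $s\to\pm\infty$. Let the subscript $+$ denote the limit at $+\infty$. In the bright case $m=0$ and $\mathbf U_+=O(\delta)$. Equation (D.1) gives $\|\mathbf U_+\|_X\lesssim\|\mathbf U_+\|_X^3$, so $\mathbf U_+=0$. The other limit vanishes by symmetry.

In the dark case it remains to show that $\zeta=0$. Put $\mathbf F=N_\delta(\mathbf U_+)+\zeta\partial_\vartheta\mathbf U_{0+}$, so that $\mathbf U_+=T_\delta\mathbf F$. Then

$$\iint\partial_\vartheta\mathbf U_+\cdot\mathbf F\,dx\,d\vartheta=2\pi\delta^2\sum_j ij\int R\mathbf F_j\cdot\mathbf F_j^*dx.$$

The left side is real and the right side is imaginary, so both vanish. The contribution of $N_\delta$ to the left side is the integral of a derivative in $\vartheta$, and also vanishes. Therefore

$$\zeta\iint\partial_\vartheta\mathbf U_+\cdot\partial_\vartheta\mathbf U_{0+}\,dx\,d\vartheta=0.$$

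The integral equals $\iint|\partial_\vartheta\mathbf U_{0+}|^2dx\,d\vartheta+O(\delta)$, which is positive. Hence $\zeta=0$, and Results 1 and 2 are proved.

## APPENDIX E

The proof of Result 3 is a nonlinear version of the relation between phase velocity, group velocity and longitudinal field energy of linear waveguide modes [17]. Put

$$\Gamma=\tfrac12\int_0^{|\mathbf E|^2}[\varepsilon_0+f_L(w)]\,dw,\qquad \Sigma=\int(\mathbf E\times\mathbf B)_z.$$

Terms containing $\mathbf J$ are integrated over the metal only. The energy density is

$$W=\mathbf E\cdot\mathbf D-\Gamma+\tfrac12|\mathbf B|^2+|\mathbf J|^2/(2\omega_p^2).$$

By Eq. (1), the curls of $\mathbf E$ and $\mathbf B$ are square integrable. Poynting's theorem then says that the integrable field $\mathbf E\times\mathbf B-vW\mathbf 1_z$ is divergence free. Such a field has zero integral, so

$$\Sigma/v=\int W.\tag{E.1}$$

Take the Fourier transform in $z-vt$, with wavenumber $q\ne0$ and $\Omega=vq$. Equation (1) becomes

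$$\nabla\times\hat{\mathbf E}=i\Omega\hat{\mathbf B},\qquad \nabla\times\hat{\mathbf B}=-i\Omega\hat{\mathbf C},\qquad \hat{\mathbf C}=\hat{\mathbf D}+i\hat{\mathbf J}/\Omega.$$

For each component, $\hat C_i\hat E_i^*=\hat D_i\hat E_i^*-|\hat J_i|^2/\omega_p^2$. Let $\perp$ denote components normal to $\mathbf 1_z$. Multiply the two equations by $\hat{\mathbf B}_\perp^*$ and $\hat{\mathbf E}_\perp^*$, respectively. Integrate by parts over the cross-section, using the $z$-component of the other equation. Integration over $q$ then gives

$$\frac\Sigma v=\int\Big(|\mathbf B_\perp|^2-E_zD_z+\frac{J_z^2}{\omega_p^2}\Big)=\int\Big(\mathbf E_\perp\cdot\mathbf D_\perp-\frac{|\mathbf J_\perp|^2}{\omega_p^2}-B_z^2\Big).\tag{E.2}$$

Subtracting the mean of these two expressions from Eq. (E.1), we obtain

$$\int\Big(E_zD_z+B_z^2+\frac{|\mathbf J_\perp|^2}{\omega_p^2}+\frac12\int_0^{|\mathbf E|^2}\big[f_L(|\mathbf E|^2)-f_L(w)\big]dw\Big)=0.$$

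Every term is nonnegative, so $E_z=B_z=0$. The Drude equation and square integrability give $J_z=0$. Thus $\mathbf B_\perp$ is square integrable, curl free and divergence free on almost every cross-section, and hence $\mathbf B=0$. Faraday's law gives $\partial_z\mathbf E_\perp=0$, so $\mathbf E=0$ and $\mathbf J=0$.

## REFERENCES

1. S. A. Maier, *Plasmonics: Fundamentals and Applications* (Springer, 2007).
2. M. Kauranen and A. V. Zayats, "Nonlinear plasmonics," Nat. Photonics **6**, 737 (2012).
3. E. Feigenbaum and M. Orenstein, "Plasmon-soliton," Opt. Lett. **32**, 674 (2007).
4. A. R. Davoyan, I. V. Shadrivov, and Yu. S. Kivshar, "Self-focusing and spatial plasmon-polariton solitons," Opt. Express **17**, 21732 (2009).
5. I. V. Dzedolik, "Vector cnoidal and solitary plasmon polariton waves in a planar waveguide," arXiv:2203.05011.
6. T. Dohnal, R. Schnaubelt, and D. P. Tietz, "Rigorous envelope approximation for interface wave-packets in Maxwell's equations with 2D localization," arXiv:2206.03154.
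7. T. Dohnal and R. He, "Bifurcation and asymptotics of cubically nonlinear transverse magnetic surface plasmon polaritons," arXiv:2311.17838.
8. T. Dohnal, M. Hanisch, and R. He, "Polychromatic localized waves with complex frequencies in nonlinear Maxwell equations with material dispersion," arXiv:2511.21467.
9. G. Bruell, P. Idzik, and W. Reichel, "Traveling waves for a quasilinear wave equation," arXiv:2204.05570.
10. S. Ohrem and W. Reichel, "Existence of traveling breather solutions to cubic nonlinear Maxwell equations in waveguide geometries," arXiv:2407.18729.
11. G. Friesecke and R. L. Pego, "Solitary waves on FPU lattices: I," Nonlinearity **12**, 1601 (1999).
12. M. D. Groves and M. Haragus, "A bifurcation theory for three-dimensional oblique travelling gravity-capillary water waves," J. Nonlinear Sci. **13**, 397 (2003).
13. D. Bambusi, "Lyapunov center theorem for some nonlinear PDE's: a simple proof," Ann. Scuola Norm. Sup. Pisa **29**, 823 (2000).
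14. P. Di Trapani et al., "Observation of temporal solitons in second-harmonic generation with tilted pulses," Phys. Rev. Lett. **81**, 570 (1998).
15. K. L. Schepler et al., "Space–time surface plasmon polaritons: a new propagation-invariant surface wave packet," ACS Photonics **7**, 2966 (2020).
16. Th. Gallay and M. Hărăguş, "Orbital stability of periodic waves for the nonlinear Schrödinger equation," arXiv:math/0609027.
17. P.-R. Loh et al., "Fundamental relation between phase and group velocity, and application to the failure of perfectly matched layers in backward-wave structures," Phys. Rev. E **79**, 065601 (2009).
18. W. A. Coppel, *Stability and Asymptotic Behavior of Differential Equations* (Heath, 1965); *Dichotomies in Stability Theory* (Springer, 1978).
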